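# Exact pairing dynamics for nonlinear ramps through a scattering resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dilute gas with time-dependent scattering length $a(t)$, the pairing amplitude obeys a fractional differential equation (FDE) of order one half. Convergent solutions are known for quenches and for power-law drives that are switched on fast. We solve the remaining power laws, and we treat ramps $1/a\propto|t|^p$ that reach the resonance at a finite time and then cross it or turn back. For every real $p>1/4$ and arbitrary rates on the two sides, we obtain the contact at resonance, the number of excited pairs and the molecule yield in closed form. The Landau–Zener yield is the case $p=1$. We prove that the pair and molecule numbers also give the slow limit of general ramps in which $1/a$ has a zero of order $p$. The solution extends to damped pairs, where it sums a divergent gradient expansion.

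---

Ramping the scattering length through a Feshbach resonance is a standard way to make ultracold molecules and to drive a quantum gas out of equilibrium [1]. At the resonance the two-body problem has no gap, so the outcome depends on how $1/a$ passes through zero. Scaling arguments of Kibble–Zurek type give the exponents for nonlinear ramps [2], but not the amplitudes. The classic exact result is the linear sweep [3, 4]. Nonlinear sweeps usually require asymptotic or numerical methods, even for two levels [5].

For contact interactions the problem reduces to one equation for the pairing amplitude $\eta(t)$ [6, 7]. Qi, Shi and Zhai solved it to leading order in time for $a\propto t^B$ [7]. Sharell and Enss recognized it as an FDE and solved it for quenches and, by a convergent Kilbas–Saigo series, for $B<1/2$ [8]. They give a formal series for $B>1/2$ and an approximate form at late times. Their drives do not pass through the resonance. A related line of work follows a pair that is initially *bound*. Its survival after touching the threshold is known analytically for quadratic ramps [9, 10] and has been computed numerically for other exponents [9].

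Here we solve the problem of initially unbound pairs for general exponents. There are four results: (i) one contour integral gives $\eta(t)$ for $B>1/2$ and for any power-law approach to resonance; (ii) the numbers of excited pairs and molecules after a passage have closed forms; (iii) these numbers are universal for slow ramps; (iv) the contact at resonance can also be found with damping.

Double gamma functions are known to represent the Kilbas–Saigo function and to give its algebraic asymptotics [11–13], and we use that idea. The new step is to join the solutions before and after the resonance. Their overlap reduces to the hyperbolic beta integral [14, 15], which can be evaluated exactly.

*Fractional differential equation.* We set $\hbar/m=1$ and $\kappa=1/a$. A pair that starts at zero momentum in a volume $V$ has the relative wave function $[r+w(r,t)]/(r\sqrt V)$, where

$$
i\partial_tw=-\partial_r^2w,\qquad w(0,t)=\eta(t),\qquad \partial_rw(0,t)=-1-\kappa\eta. \tag{1}
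$$

Eliminating $w$ gives the FDE of Ref. [8],

$$
\omega D_t^{1/2}\eta=1+\kappa(t)\,\eta,\qquad \omega=e^{-i\pi/4}, \tag{2}
$$

where the half derivative extends over the whole past. The contact density is $n^2|4\pi\eta|^2$. The wave function follows from its sine transform,

$$
\hat w(k,t)=ik\int_0^\infty ds\,e^{-ik^2s}\,\eta(t-s). \tag{3}
$$

For real $\kappa$, Eq. (1) gives $\frac{d}{dt}\|w\|^2=2\,\mathrm{Im}\,\eta$, with the norm of $L^2(0,\infty)$. The difference of two solutions evolves unitarily. Hence the condition that $\|w\|$ vanishes initially fixes the solution.

For $\kappa>0$ there is a bound state $b=\sqrt{2\kappa}\,e^{-\kappa r}$. We define

$$
P=\lim_{t\to\infty}\|w\|^2,\qquad M=\lim_{t\to\infty}|\langle b,r+w\rangle|^2. \tag{4}
$$

The pair leaves the zero mode with probability $4\pi P/V$ and is bound with probability $4\pi M/V$. For independent pairs at density $n$, the excited and bound fractions of the gas are $4\pi nP$ and $4\pi nM$. As in Refs. [7, 8], this description of a gas requires a drive that is short compared with the many-body time. All derivations below concern Eqs. (1) and (2).

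*Power-law drives.* For $|\kappa|\propto|t|^p$ let $q=p+1/2$. The half derivative maps powers to powers, so a Mellin transform turns Eq. (2) into a difference equation with step $q$. It is solved by the function

$$
\ln G(\sigma)=\Big(\frac{\sigma}{2q}-\frac14-\frac1{8q}\Big)\ln\sigma-\frac{\sigma}{2q}
+\int_0^\infty\frac{du}{u}\,e^{-\sigma u}\Big[\frac{1}{(1+e^{-u/2})(1-e^{-qu})}-\frac1{2qu}-\frac14-\frac1{8q}\Big], \tag{5}
$$

which is a ratio of double gamma functions. It continues meromorphically and obeys

$$
G(\sigma+q)=R(\sigma)G(\sigma),\qquad R(\sigma)=\frac{\Gamma(\sigma+1/2)}{\Gamma(\sigma)}. \tag{6}
$$

We introduce the integral

$$
Y_q(\sigma_0;z)=\frac{\pi}{q\,G(\sigma_0)}\int\frac{d\sigma}{2\pi i}\,\frac{G(\sigma)\,z^{(\sigma-\sigma_0)/q}}{\sin[\pi(\sigma_0-\sigma)/q]}, \tag{7}
$$

taken upward along a line $\max(0,\sigma_0-q)<\mathrm{Re}\,\sigma<\sigma_0$. It converges absolutely for $|\arg z|<5\pi/4$. As shown in the End Matter, with $z=-\omega a(t)/\sqrt{|t|}$ the FDE has the exact solutions

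$$
\eta=-a\,Y_q(p;z)\qquad\text{for }\kappa=-\alpha|t|^p,\quad t<0,\quad p>0, \tag{8a}
$$

$$
\eta=-a\,Y_{B-1/2}(B+\tfrac12;z)\qquad\text{for }\kappa=-\alpha t^{-B},\quad t>0,\quad B>\tfrac12. \tag{8b}
$$

Here $-\pi\le\arg\alpha\le0$. Positive $\alpha$ means $a<0$. Negative $\alpha$ is always read as $e^{-i\pi}|\alpha|$, and intermediate phases describe two-body loss.

The poles to the right of the contour give the adiabatic expansion

$$
Y_q(\sigma_0;z)\sim\sum_{j\ge0}(-z)^j\prod_{l<j}R(\sigma_0+lq). \tag{9}
$$

Both solutions therefore start in equilibrium, $\eta\simeq-a$. The coefficients grow like $\sqrt{j!}$, so the series diverges for all $z\neq0$. It is the series for $B>1/2$ in Ref. [8], where the ratio of gamma functions is printed inverted. Equation (8b) gives it a sum at all times.

The poles on the left give the opposite regime. In Eq. (8b) the first is at $\sigma=1$ and yields the conformal law $\eta\simeq2\sqrt{it/\pi}$. In Eq. (8a) the first is at $\sigma=0$ and yields the amplitude on arrival at the resonance,

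$$
\eta(0)=\sqrt{2\pi/q}\;G(1)G(q)\,e^{i\pi p/4q}\,\alpha^{-1/2q}. \tag{10}
$$

This fixes the prefactor in the scaling law $\mathcal C\propto\alpha^{-1/q}$ for the contact.

*Molecules from a fast switch-on.* Now let $\kappa=\beta t^p$ for $t>0$, with $\beta>0$ and $p=-B>-1/2$. In our notation the series of Ref. [8] reads

$$
\eta=\sqrt{it}\;G(1)\sum_{j\ge0}\frac{(\sqrt{it}/a)^j}{G(1+q+jq)}. \tag{11}
$$

At late times this is the sum of two asymptotic series. One does not oscillate and starts with $-a(t)$. The other starts, up to a constant phase, with

$$
\sqrt{2\kappa(t)M_0}\;e^{i\int_0^t\kappa^2dt'},\qquad M_0=K\beta^{-3/2q},\qquad K=\frac{2\pi}{q}\,G(1)^2. \tag{12}
$$

This is the amplitude of a bound state with occupation $M_0$. For a quench, $p=0$, one has $G=\Gamma/\sqrt{2\pi}$ and recovers the sudden projection $M_0=2a^3$. The approximate late-time form of Ref. [8] omits the term (12). For $B<0$ that term dominates, and $|\eta|$ grows as $a^{-1/2}$ instead of following $a$.

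*Passage through the resonance.* Our main result concerns the drive

$$
\kappa(t)=\begin{cases}-\alpha|t|^p,&t<0,\\ -\alpha'\,t^p,&t>0,\end{cases}\qquad p>\tfrac14, \tag{13}
$$

with real nonzero $\alpha,\alpha'$ of either sign and $\|w\|\to0$ in the past. If the ramp ends on the molecular side, $\alpha'=-\beta<0$, the yield is

$$
M=\frac{K\,|\alpha|^{-1/2q}\,\beta^{-1/q}}{\big|G\big(\frac{p+1}2+i\mu\big)\,G\big(\frac{p+1}2-i\mu\big)\big|^2},\qquad \mu=\frac1{2\pi}\ln\frac\beta\alpha. \tag{14}
$$

For all four sign combinations, the total number of excited pairs is $P=2\,\mathrm{Im}\,Z$, where

$$
Z=K\sqrt{2q}\;\frac{\sin(\pi/2q)}{\sin(3\pi/2q)}\;\frac{e^{i\pi/4-3i\pi/8q}}{\alpha^{3/4q}\,\alpha'^{\,3/4q}}\;\frac{\sin[\pi(p-2i\lambda)/2q]}{G\big(\frac p2+i\lambda\big)\,G\big(\frac p2+1-i\lambda\big)} \tag{15}
$$

and $2\pi\lambda=\ln\alpha'-\ln\alpha$. At $p=1$, $P$ is the limit of this expression. As $p\downarrow1/4$, $P$ diverges because the tails of the ramp excite too many slow pairs.

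A sudden arrival, $\alpha\to\infty$, reduces Eq. (14) to $M_0$, which we derive independently. For a symmetric crossing, $\alpha=\beta>0$, the formulas simplify to

$$
M=\frac{K\alpha^{-3/2q}}{G(\frac{p+1}2)^4},\qquad
\frac MP=\frac{\sin(3\pi/4q)}{\sqrt{2q}\,\sin(\pi/2q)\,\sin(\pi/4+3\pi/8q)\;G(\frac{p+1}2)^2}. \tag{16}
$$

For integer $p$ only ordinary gamma functions and sines remain (see End Matter):

| $p$ | $K$ | $G(\frac{p+1}2)^2$ | $M\alpha^{3/2q}$ | $P\alpha^{3/2q}$ |
|---|---|---|---|---|
| 1 | $8\pi/9$ | $2/3$ | $2\pi$ | $2\pi$ |
| 2 | 2.37 | $2\sin^2(\pi/5)$ | 4.97 | 5.30 |
| 3 | 2.03 | $\frac87\sin^2(2\pi/7)$ | 4.17 | 4.83 |

The first row is the Landau–Zener result $4\pi M/V=8\pi^2/(V\dot\kappa)$ [1, 4], for which every excited pair is bound. For $p>1$ the slope at resonance vanishes and the Landau–Zener expression is infinite. The true yield is finite, and the remainder $P-M$ consists of free pairs.

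A smooth ramp that touches the resonance from $a<0$ and turns back generically has $p=2$ and $\alpha'=\alpha$. It leaves behind

$$
P=2\sin(\pi/10)\,(2/5)^{1/5}\,\Gamma(2/5)^2\,\alpha^{-3/5}\approx2.53\,\alpha^{-3/5}. \tag{17}
$$

*General slow ramps.* Consider $a(t)=\ell f(t/T)$, where $f(x)$ is real, nonzero and twice continuously differentiable for $x\ne0$. Assume that for some $p>1/4$:

- $1/f\simeq-\alpha|x|^p$ as $x\to0^-$, and $1/f\simeq-\alpha'x^p$ as $x\to0^+$;
- $|f^{(j)}(x)|\le C|x|^{-p-j}$ for $j=0,1,2$.

The second condition makes the interaction weak long before and after the passage. Let $t_*=(\ell T^p)^{1/q}$. We prove in the End Matter that, as $T/\ell^2\to\infty$,

$$
M/t_*^{3/2}\to\text{Eq. (14)},\qquad P/t_*^{3/2}\to2\,\mathrm{Im}\,Z. \tag{18}
$$

The result thus depends only on the order of the zero and the two rates. Sokolovski and Pons found the analogous universality for the loss of a bound state [9].

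*Relaxation.* Reference [8] models the decay of pairs in the medium by replacing $D_t^{1/2}$ with $e^{-t/\tau}D_t^{1/2}e^{t/\tau}$. For the approach (8a) with $\alpha>0$, this tempered equation is solved by a superposition of the integrals (7). At the resonance it gives

$$
\eta(0)=\frac{\sqrt\pi\,G(q)}{q\alpha}\int_{0<\mathrm{Re}\,\gamma<1/2}\frac{d\gamma}{2\pi i}\,\frac{\Gamma(\gamma)\,\tau^\gamma\,(\alpha/\omega)^{(p+\gamma)/q}}{G(p+\gamma)\sin[\pi(p+\gamma)/q]}. \tag{19}
$$

For $\tau\to\infty$ the pole at $\gamma=0$ restores Eq. (10). For small $\alpha\tau^q$ the poles at $\gamma=1/2+jq$ give the gradient expansion around the equilibrium value $\sqrt{i\tau}$,

$$
\eta(0)\sim\sqrt{i\tau}\,\sum_{j\ge0}\frac{\Gamma(\frac12+jq)\,G(q)}{\sqrt\pi\,G(q+jq)}\Big(-\frac{\alpha\tau^q}{\omega}\Big)^j. \tag{20}
$$

Its coefficients grow like $(j!)^p$, and Eq. (19) sums it.

*Conclusion.* One special function determines the pairing dynamics for power-law drives, including passages through the resonance. The yields (14) and (15) extend the Landau–Zener result to every order $p>1/4$ and to unequal rates. They have no free parameters and could be tested with shaped field ramps in a dilute condensate. We have not treated passages with $p\le1/4$, the momentum spectrum of the free pairs after a passage, or corrections of higher order in the density.

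## END MATTER

### Properties of G

Let $\Gamma_2$ be the Barnes double gamma function, $\ln\Gamma_2(z)=\partial_u\sum_{j,l\ge0}(z+j+lq)^{-u}|_{u=0}$. Let $S(z)=\Gamma_2(1+q-z)/\Gamma_2(z)$ be the double sine function, whose zeros are at $-j-lq$. We use the standard relations [15, 16]

$$
\frac{\Gamma_2(z+q)}{\Gamma_2(z)}=\frac{\sqrt{2\pi}}{\Gamma(z)},\qquad
\frac{\Gamma_2(z+1)}{\Gamma_2(z)}=\frac{\sqrt{2\pi}\,q^{1/2-z/q}}{\Gamma(z/q)},
$$

$$
S(z)=2\sin(\pi z/q)\,S(z+1)=2\sin(\pi z)\,S(z+q),\qquad S(1)=\sqrt q,\qquad S(\tfrac12)=\sqrt2 .
$$

Set $G(\sigma)=\Gamma_2(\sigma)/\Gamma_2(\sigma+\frac12)$. Writing the double sum as a Laplace integral gives Eq. (5), and the first relation gives Eq. (6). The function $G$ is analytic for $\mathrm{Re}\,\sigma>0$ and has residue $G(q)/\sqrt\pi$ at $\sigma=0$. Direct substitution gives

$$
G(\sigma)G(\tfrac12-\sigma)\,\Gamma(\sigma+\tfrac12)\Gamma(1-\sigma)=\frac{2\pi}{S(\sigma)S(\frac12-\sigma)}, \tag{21}
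$$

$$
G(\sigma)G(p+1-\sigma)=\frac1{S(\sigma)S(p+1-\sigma)}. \tag{22}
$$

The shift relations give

$$
S(-\tfrac12)=-2\sqrt2\sin\frac{\pi}{2q},\qquad S(-\tfrac32)=4\sqrt2\sin\frac{\pi}{2q}\sin\frac{3\pi}{2q},\qquad S(p)=\sqrt2\sin\frac{\pi}{2q}.
$$

With Eq. (22) at $\sigma=1$ we obtain

$$
G(1)G(p)=\big[\sqrt{2q}\,\sin(\pi/2q)\big]^{-1}. \tag{23}
$$

For integer $p\ge1$, repeated shifts by one relate $G(p)$ to $G(1)$, so that

$$
G(1)^2=\frac{q^{-(p-1)/2q}}{\sqrt{2q}\,\sin(\pi/2q)}\prod_{j=1}^{p-1}\frac{\Gamma(j/q)}{\Gamma((j+\frac12)/q)} .
$$

Together with $G(\frac{p+1}2)^2=S(\frac{p+1}2)^{-2}$, this gives the table.

Watson's lemma applied to Eq. (5), with a rotated integration ray, gives a complete Stirling series for $|\arg\sigma|<\pi$. Comparing it with the series for $\Gamma$, as in Ref. [17], we obtain for every $J$

$$
G(\sigma)=\frac{(2q)^{x-1/2}}{\sqrt{2\pi}}\Big[\sum_{j<J}c_j\Gamma(x-j)+O\big(\Gamma(x-J)\big)\Big],\qquad x=\frac{\sigma}{2q}+\frac{p}{4q}, \tag{24}
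$$

with $c_0=1$. There is an analogous expansion of $1/G$ in the functions $1/\Gamma(x+j)$. In particular, $|G|$ decays as $e^{-\pi|\mathrm{Im}\,\sigma|/4q}$ up to powers on vertical lines. This gives the stated convergence of Eq. (7).

### Derivation of the power-law solutions

For $t=-s<0$ and $\mathrm{Re}\,\sigma>0$ one has $D_t^{1/2}s^{-\sigma}=R(\sigma)s^{-\sigma-1/2}$. Define

$$
\tilde\eta(\sigma)=\frac{\pi}{q\alpha}\,\frac{(\omega/\alpha)^{(\sigma-\sigma_0)/q}\,G(\sigma)}{G(\sigma_0)\sin[\pi(\sigma_0-\sigma)/q]}. \tag{25}
$$

By Eq. (6) it obeys $\omega R(\sigma)\tilde\eta(\sigma)=-\alpha\tilde\eta(\sigma+q)$. Put $\eta=\int\frac{d\sigma}{2\pi i}\,\tilde\eta(\sigma)s^{-\sigma}$ on the contour of Eq. (7). Applying $\omega D_t^{1/2}$ reproduces this integral, multiplied by $-\alpha s^p$, on a contour displaced by $q$. Moving the contour back crosses only the pole at $\sigma_0$. Hence

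$$
\omega D_t^{1/2}\eta=-\alpha s^p\big(\eta-s^{-\sigma_0}/\alpha\big)=\kappa\eta+s^{p-\sigma_0}. \tag{26}
$$

The choice $\sigma_0=p$ gives Eq. (8a). The residue at $\sigma=0$ and Eq. (23) give Eq. (10).

For $t>0$ one has $D_t^{1/2}t^{\sigma-1/2}=R(\sigma)t^{\sigma-1}$. The same argument, with $t^{\sigma-1/2}$ in place of $s^{-\sigma}$, step $B-\frac12$ and $\sigma_0=B+\frac12$, gives Eq. (8b).

### Oscillating terms

Let $\zeta=\sqrt{it}/a$. The sum in Eq. (11) equals

$$
\int_{0<\mathrm{Re}\,u<1}\frac{du}{2\pi i}\,\frac{\pi}{\sin\pi u}\,\frac{(-\zeta)^{-u}}{G(1+q-qu)}\qquad\text{for }|\arg(-\zeta)|<\tfrac{3\pi}4 .
$$

Positive $a$ lies on the edge of this sector. Insert the expansion of $1/G$. Its first $J$ terms give the Mittag-Leffler functions $E_{1/2,x_0+j}(\zeta/\sqrt{2q})$, with $x_0=(1+q)/2q+p/4q$.

For large $J$ the remainder is absolutely integrable up to the edge. Its contour can be moved as far to the right as desired, so it contributes only nonoscillating terms. The first such term of the full integral comes from $u=1$ and gives $\eta\simeq-a$.

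On the ray $\arg y=\pi/4$, the function $E_{1/2,\nu}(y)$ equals $2y^{2-2\nu}e^{y^2}$ plus an asymptotic series of inverse powers [17]. The leading oscillating term of $\eta$ is therefore

$$
2\sqrt{\pi/q}\;G(1)\sqrt{it}\;\zeta^{(p-1)/2q}\,e^{\zeta^2/2q}.
$$

Its squared modulus is $2\kappa K\beta^{-3/2q}$, which proves Eq. (12).

We also need the solution that is bound in the distant past, for $\kappa=\beta s^p$ with $s=-t$ and $p>0$. Its amplitude is

$$
h(s)=\int_{\mathrm{Re}\,\sigma>0}\frac{d\sigma}{2\pi i}\,\tilde h(\sigma)s^{-\sigma},\qquad\tilde h(\sigma)=(\omega/\beta)^{\sigma/q}G(\sigma). \tag{27}
$$

The integral converges for $-\pi/2q<\arg s<0$. The contour shift now crosses no pole, so $\omega D_t^{1/2}h=\kappa h$.

Insert Eq. (24) on the line $\mathrm{Re}\,x=J-3/4$, where the remainder is integrable up to real $s$. Each gamma function inverts to a power times an exponential, and we find

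$$
h=\frac{(2q)^{p/4q+1/2}}{\sqrt{2\pi}}\,X^{p/4q}e^{-X}\big[1+O(1/X)\big],\qquad X=\frac{i\beta^2s^{2q}}{2q}. \tag{28}
$$

From here on we take the memory integrals in Eqs. (2) and (3) along the ray of argument $-\pi/8q$, where $h$ decays. Let $v$ be the wave function (3) with amplitude $h$. It obeys Eq. (1) without the constant source.

At large $s$, the integral for $\hat v$ is concentrated at delays $|s'|\lesssim(k^2+\kappa^2)^{-1}$. There $h(s+s')=h(s)e^{-i\kappa^2s'}$ up to a relative error $O(s^{-2q})$. Thus $\hat v=hk(k^2+\kappa^2)^{-1}[1+O(s^{-2q})]$ uniformly in $k$, and $v$ approaches $he^{-\kappa r}$ in norm. By Eq. (28), its conserved norm is

$$
\|v\|^2=\lim_{s\to\infty}\frac{|h|^2}{2\kappa}=\frac{q}{2\pi}\,\beta^{-1/2q}. \tag{29}
$$

### Derivation of the passage amplitudes

Let $w_\alpha$ be the wave function of the solution (8a), and let $\tilde\eta_\alpha$ be Eq. (25) with $\sigma_0=p$. Since $\eta=O(s^{-p})$, Eq. (3) gives $\|w_\alpha\|=O(s^{1/4-p})$. For $p>1/4$ this is therefore the required solution for $t<0$.

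At $t=0$, Eq. (3) becomes

$$
\hat w_\alpha(k)=\int_{\mathrm{Re}\,\sigma=1/4}\frac{d\sigma}{2\pi i}\,\tilde\eta_\alpha(\sigma)\,\Gamma(1-\sigma)\,i^\sigma k^{2\sigma-1},
$$

and similarly for $\hat v$. For any two of these functions, Parseval's formula gives

$$
\int_0^\infty w_1w_2\,dr=\frac{\sqrt i}{\pi}\int_{\mathrm{Re}\,\sigma=1/4}\frac{d\sigma}{2\pi i}\,\tilde\eta_1(\sigma)\,\tilde\eta_2(\tfrac12-\sigma)\,\Gamma(1-\sigma)\Gamma(\sigma+\tfrac12). \tag{30}
$$

Time reversal provides the solutions for $t>0$. For $\alpha'=-\beta$, the function $\chi(t)=\overline{v(-t)}$ becomes the bound state at late times. Equation (1) gives $\frac{d}{dt}\langle\chi,w\rangle=ih(t)$, and $\int_0^\infty h\,dt=\tilde h(1)$. Since $\langle b,r\rangle\to0$, we obtain

$$
M=\frac{|A|^2}{\|v\|^2},\qquad A=\int_0^\infty w_\alpha v\,dr+i\tilde h(1). \tag{31}
$$

Likewise, $\overline{w_{\alpha'}(-t)}$ solves Eq. (1) and vanishes in norm at late times. By unitarity, $P=\|w_\alpha-\overline{w_{\alpha'}}\|^2$ at $t=0$.

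Integrating $\frac{d}{dt}\|w\|^2=2\,\mathrm{Im}\,\eta$ gives $\|w_\alpha\|^2=2\,\mathrm{Im}\,\tilde\eta_\alpha(1)$. For $p<1$, the value $\tilde\eta_\alpha(1)$ is the integral of $\eta-s^{-p}/\alpha$, and the subtracted term is real. Thus, for $p\neq1$,

$$
P=2\,\mathrm{Im}\,Z,\qquad iZ=\int_0^\infty w_\alpha w_{\alpha'}\,dr+i\tilde\eta_\alpha(1)+i\tilde\eta_{\alpha'}(1). \tag{32}
$$

The case $p=1$ follows because $w_\alpha$ is continuous in $p$.

Now insert Eq. (21) into Eq. (30). The sine in $\tilde\eta_\alpha(\sigma)$ equals $\sin[\pi(\sigma+\frac12)/q]$, and it is absorbed by a shift relation:

$$
\frac{1}{S(\frac12-\sigma)\,\sin[\pi(\sigma+\frac12)/q]}=\frac{-2}{S(-\frac12-\sigma)}. \tag{33}
$$

This is the step that makes the problem solvable. Up to exponential factors, the integrand for $A$ becomes $1/[S(\sigma)S(-\frac12-\sigma)]$. That for $Z$ becomes $1/[S(\sigma-1)S(-\frac12-\sigma)]$.

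Each integrand has one series of poles running to the left and one running to the right. The line $\mathrm{Re}\,\sigma=1/4$ separates them, except for the pole at $\sigma=-1/2$ and, for $Z$, the pole at $\sigma=1$.

The recurrence for Eq. (25) gives $\tilde\eta_\alpha(-\frac12)=-2\sqrt{i\pi}$. The residue of Eq. (30) at $\sigma=-1/2$ is therefore $-i\tilde\eta_2(1)$. For $Z$, the residue at $\sigma=1$ is $i\tilde\eta_\alpha(1)$. These account exactly for the extra terms in Eqs. (31) and (32). So $A$ and $iZ$ are the integrals (30) on contours that separate the two series completely.

We can now apply the hyperbolic beta integral (Ref. [14]; in this form, Sec. 2.2 of Ref. [15]). For $0<g<1+q$ and $|\mathrm{Im}\,\lambda|<(1+q-g)/2$,

$$
I_g(\lambda)=\int_{-\infty}^\infty\frac{e^{2\pi i\lambda y/q}\,dy}{S(\frac g2+iy)S(\frac g2-iy)}
=\frac{\sqrt q}{S(g)}\,S\Big(\frac{1+q+g}2+i\lambda\Big)S\Big(\frac{1+q+g}2-i\lambda\Big). \tag{34}
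$$

By analytic continuation in $g$, it also holds on a separating contour whenever the two series have no common point. For $p>1/4$ this covers $g=-1/2$, and it covers $g=-3/2$ unless $p=1$.

With $c=\pi\omega^{-p/q}/[qG(p)]$, collecting the prefactors gives

$$
A=-\frac{2\sqrt i}{\pi}\,c\,\omega^{1/2q}\,\alpha^{-1/4q}\beta^{-3/4q}\,I_{-1/2}(\mu),
$$

$$
iZ=\frac{4\sqrt i}{\pi}\,c^2\,\omega^{1/2q}\,\alpha^{-3/4q}\alpha'^{\,-3/4q}\,I_{-3/2}(\lambda).
$$

Equations (22), (23) and (29) turn the first expression into Eq. (14). In the second we also use $S(\frac p2-i\lambda)=2\sin[\pi(p-2i\lambda)/2q]\,S(\frac p2+1-i\lambda)$, which gives Eq. (15).

### Proof for slow ramps

Measure time in units of $t_*$ and length in units of $\sqrt{t_*}$. The drive becomes $a=\epsilon^pf(\epsilon t)$, with $\epsilon=t_*/T\to0$. Then $\kappa$ converges to Eq. (13) uniformly on bounded intervals, and $|a^{(j)}|\le C|t|^{-p-j}$ independently of $\epsilon$. All estimates below are uniform in $\epsilon$.

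For $|t|\ge T_0$ with $T_0$ large, the function

$$
w_0=\frac{e^{-r/\sqrt{|t|}}}{|t|^{-1/2}-\kappa}
$$

satisfies the boundary condition in Eq. (1) exactly. Its norm is $O(|t|^{1/4-p})$, and $\|(i\partial_t+\partial_r^2)w_0\|=O(|t|^{-3/4-p})$, which is integrable. Let $U$ be the unitary propagator for the homogeneous boundary condition. Duhamel's formula shows that the solution exists and that, for $t\ge T_0$,

$$
\|w(-T_0)\|+\|w(t)-U(t,T_0)w(T_0)\|=O(T_0^{1/4-p}). \tag{35}
$$

If $\kappa>0$ at late times, consider

$$
e^{i\int\kappa^2dt}\Big(1-\frac{i\dot\kappa r^2}{4\kappa}\Big)b .
$$

It obeys the homogeneous boundary condition. The correction to $b$ has norm $O(|a\dot a|)$, and the residual in the Schrödinger equation has norm $O(|a\ddot a|+\dot a^2)$. Hence $U(t,T_0)b(T_0)$ equals $b(t)$ up to a phase and an error $O(T_0^{-2q})$.

It follows that $\sqrt P$ and $\sqrt M$ can be computed at time $T_0$, from the solution with $w(-T_0)=0$. The errors vanish as $T_0\to\infty$. On $[-T_0,T_0]$, Eq. (2) is a Volterra equation with an integrable kernel. Its solution $\eta$, and $w$ in norm, depend continuously on $\kappa$ in the supremum norm. Taking first $\epsilon\to0$ and then $T_0\to\infty$ proves Eq. (18).

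### Solution with damping

The function $e^{t/\tau}\eta$ obeys Eq. (2) with the source $1$ replaced by

$$
e^{-s/\tau}=\int\frac{d\gamma}{2\pi i}\,\Gamma(\gamma)(s/\tau)^{-\gamma}.
$$

By Eq. (26), each power is solved with $\sigma_0=p+\gamma$. Therefore

$$
\eta=-a\,e^{|t|/\tau}\int\frac{d\gamma}{2\pi i}\,\Gamma(\gamma)\,(|t|/\tau)^{-\gamma}\,Y_q(p+\gamma;z). \tag{36}
$$

For $\alpha>0$, the decay of the sine in Eq. (7) outweighs the variation of the other factors. Thus $Y_q$ grows at most as a power of $\mathrm{Im}\,\gamma$, and the integral converges. Choosing $1/4<\mathrm{Re}\,\gamma<1/2$ shows that the wave function belonging to $e^{t/\tau}\eta$ vanishes in norm in the past, which identifies the solution. The residue at $\sigma=0$ gives Eq. (19).

### Checks in frequency space

For polynomial drives, Eq. (2) becomes an ordinary differential equation in the frequency $E$. This provides two independent checks.

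For $\kappa=\alpha t$ the solution is

$$
\eta=\frac i\alpha\int_0^\infty d\varepsilon\;e^{i\varepsilon t-2i\varepsilon^{3/2}/3\alpha}.
$$

Stationary phase gives $|\eta|^2\simeq4\pi t$. Setting this equal to $2\kappa M$ gives $M=2\pi/\alpha$, as in Eq. (16).

For $\kappa=-t^2$ the Fourier transform obeys $\sqrt{-E-i0}\,\hat\eta-\hat\eta''=2\pi\delta(E)$. Its decaying solutions are Bessel functions. Their logarithmic derivatives are $k_0$ at $E=0^-$ and $-k_0e^{-i\pi/5}$ at $E=0^+$, where $k_0=(5/2)^{1/5}\Gamma(3/5)/\Gamma(2/5)$. Matching gives

$$
\int\eta\,dt=\frac{2\pi}{k_0(1+e^{-i\pi/5})}.
$$

Twice its imaginary part is Eq. (17).

## References

[1] T. Köhler, K. Góral, and P. S. Julienne, Rev. Mod. Phys. **78**, 1311 (2006).

[2] D. Sen, K. Sengupta, and S. Mondal, Phys. Rev. Lett. **101**, 016806 (2008); R. Barankov and A. Polkovnikov, Phys. Rev. Lett. **101**, 076801 (2008).

[3] Yu. N. Demkov and V. I. Osherov, Sov. Phys. JETP **26**, 916 (1968).

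[4] F. H. Mies, E. Tiesinga, and P. S. Julienne, Phys. Rev. A **61**, 022721 (2000).

[5] S. Ashhab, O. A. Ilinskaya, and S. N. Shevchenko, *Nonlinear Landau-Zener-Stückelberg-Majorana problem*, arXiv:2208.11416.

[6] M. R. Sayapova and D. R. Yafaev, Proc. Steklov Inst. Math. **159**, 173 (1984).

[7] R. Qi, Z. Shi, and H. Zhai, *Maximum energy growth rate in dilute quantum gases*, arXiv:2102.07051.

[8] U. Sharell and T. Enss, *Fractional short-time dynamics in driven quantum gases*, arXiv:2605.28606.

[9] D. Sokolovski and M. Pons, arXiv:1506.04019 and arXiv:1603.08718.

[10] S. Azizi, *Universal threshold memory in bound-state recapture*, arXiv:2611.01056.

[11] L. Boudabsa and T. Simon, *Some properties of the Kilbas–Saigo function*, Mathematics **9**, 217 (2021).

[12] D. Karp and A. Kuznetsov, *Extending the Meijer G-function*, arXiv:2403.05708.

[13] L. Beghin, N. Leonenko, I. Papić, and J. Vaz, *Stretched non-local Pearson diffusions*, arXiv:2505.07024.

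[14] L. D. Faddeev, R. M. Kashaev, and A. Yu. Volkov, Commun. Math. Phys. **219**, 199 (2001).

[15] N. Belousov, S. Derkachov, S. Kharchev, and S. Khoroshkin, *Baxter Q-operators in Ruijsenaars–Sutherland hyperbolic systems: one- and two-particle cases*, arXiv:2309.06108.

[16] N. Kurokawa and S. Koyama, *Multiple sine functions*, Forum Math. **15**, 839 (2003).

[17] R. B. Paris and D. Kaminski, *Asymptotics and Mellin–Barnes Integrals* (Cambridge University Press, 2001).
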